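\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title{Exponential moments of affine processes via Dynkin's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Keller-Ressel and Mayerhofer
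[\emph{Ann. Appl. Probab.} \textbf{25} (2015) 714--752] that characterizes
the finite exponential moments of an affine process, with arbitrary jumps and
arbitrary convex state space, by minimal solutions of a Riccati system. The
system and the time regularity of its solution are obtained together, by
computing one expectation in two ways. At the boundary of the moment domain
the system must be read in integral form: we show that the published $C^1$
statement can fail there, and prove it everywhere else. We also give a short
proof of the companion theorem on complex moments, and extend it to all convex
state spaces.
\end{abstract}

\noindent\emph{MSC:} 60J25.
\emph{Keywords:} affine process, exponential moment, Riccati equation,
Dynkin's formula.

\section{Introduction}

This note concerns the range of validity of the affine transform formula.
A Markov process $X$ on a convex set $D\subset\RR^d$ is affine if
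\begin{equation}\label{eq:intro}
 \EE^x\bigl[e^{\ip u{X_t}}\bigr]=e^{\phi(t,u)+\ip{\psi(t,u)}x}
\end{equation}
whenever the exponential on the left is bounded. The exponents then solve
generalized Riccati equations $\partial_t\phi=F(\psi)$,
$\partial_t\psi=R(\psi)$. For an unbounded exponential one would like the
expectation to be finite exactly as long as these equations can be solved, with
\eqref{eq:intro} still in force. The hard direction starts from a finite
moment. It has to produce a solution of a differential equation, although no
regularity in $t$ is given.

The closest earlier results are the following.
\begin{itemize}
\item Glasserman and Kim (2010) and Filipovi\'c and Mayerhofer (2009) treat
diffusions on $\RR_{\ge0}^m\times\RR^n$.
\item Kallsen and Muhle-Karbe (2010) allow jumps on this state space, and give
sufficient conditions for \eqref{eq:intro}.
\item Spreij and Veerman (2010) treat real and complex $u$ on closed convex
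state spaces. Their two-sided result needs jump measures with exponential
moments of all orders.
\item Keller-Ressel and Mayerhofer (2015), cited below as [KM], remove all
restrictions on the jumps. Their Theorem~2.14 covers real $u$ on every convex
state space. Their Theorem~2.26 covers complex $u$ on
$\RR_{\ge0}^m\times\RR^n$ and, under a condition on the diffusion coefficient,
on the cone of positive semidefinite matrices.
\end{itemize}

We know of no other proof in the generality of [KM]. Following Cuchiero (2011),
they run $d+1$ independent copies of $X$ and invert a random matrix built from
them, in order to show that the unknown exponents have finite variation for a
short time. They then apply It\^o's formula with these exponents and continue
by induction over time intervals.

We replace this construction by one identity. If $\tau$ is the exit time from a
small ball, the integral $\int_0^{\tau+t}e^{\ip y{X_s}}\,ds$ can be cut at
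$\tau$ or at $t$. Equating the two expectations and shrinking the ball gives
the integrated Riccati system on the whole time interval. In this step It\^o's
formula is applied only to exponentials with constant coefficients, so it is
enough to know that the unknown exponents are bounded and measurable.

The ingredients have the following origins. Averaging in time is a classical
way to enter the domain of a generator, and Cuchiero and Teichmann (2013) use it
for bounded exponentials of affine processes. Shrinking balls are the device
behind the characteristic operator of Dynkin (1965). Lemma~\ref{lem:affine} is a
quantitative version of an argument in [KM, Section~4.1], which rests on the
decomposability property of Duffie, Filipovi\'c and Schachermayer (2003). The
easy direction, Proposition~\ref{prop:super}, is essentially the
supermartingale argument of [KM]. For complex $u$, the idea of dealing with
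zeros of the transform by function theory is due to Spreij and Veerman (2010),
and we claim no priority for the counting argument that implements it here.
The only result on affine processes that we use without proof is
Theorem~\ref{thm:char}. It is also the starting point of [KM], and is needed to
define $F$ and $R$.

Section~\ref{sec:main} contains the definitions and two theorems.
\begin{itemize}
\item Theorem~\ref{thm:real} is the theorem on real moments. Its wording differs
from [KM] in one respect, explained in Remark~\ref{rem:compare}. The examples of
Section~\ref{sec:examples} show that the change is necessary. The proof is in
Section~\ref{sec:real}.
\item Theorem~\ref{thm:complex} is the theorem on complex moments, now for every
convex state space. Its proof in Section~\ref{sec:complex} needs neither
admissibility conditions nor growth estimates for $R$.
\end{itemize}

\section{Definitions and main results}\label{sec:main}

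\subsection{Affine processes}

Let $D\subset\RR^d$ be convex with nonempty interior $D^\circ$. Let
$(X,(\PP^x)_{x\in D})$ be a conservative, time-homogeneous, c\`adl\`ag Markov
process on $D$, relative to a right-continuous filtration $(\mathcal F_t)$, with
transition kernel $P_t(x,\cdot)$. The Euclidean inner product is extended
bilinearly to $\CC^d$.

\begin{defn}[Affine process]
We call $X$ \emph{affine} if $t\mapsto P_t(x,\cdot)$ is weakly continuous for
each $x$, and there are functions $\phi,\psi$ with values in $\CC,\CC^d$ such
that \eqref{eq:intro} holds for all $t\ge0$, $x\in D$ and all $u\in\CC^d$ for
which $e^{\ip u\cdot}$ is bounded on $D$.
\end{defn}

From now on $X$ is affine. Comparing characteristic functions gives
\begin{equation}\label{eq:conv}
 P_t(x,\cdot)*P_t(x',\cdot)
 =P_t\bigl(\tfrac{x+x'}2,\cdot\bigr)*P_t\bigl(\tfrac{x+x'}2,\cdot\bigr),
 \qquad x,x'\in D.
\end{equation}
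Moreover, for bounded stopping times $\tau$ and Borel functions $f\ge0$,
\begin{equation}\label{eq:strong}
 \EE^x[f(X_{\tau+s})]=\EE^x[P_sf(X_\tau)].
\end{equation}
Indeed, it suffices to check this for $f=e^{i\ip v\cdot}$, $v\in\RR^d$. Then $f$
and $P_sf$ are bounded and continuous, so we may approximate $\tau$ from above
by stopping times with finitely many values.

We fix the truncation function $h(\xi)=\xi\mathbf 1_{\{|\xi|\le1\}}$. The next
result is due to Cuchiero (2011, Theorems~1.4.8 and~1.5.4); see also Cuchiero
and Teichmann (2013) and Keller-Ressel, Schachermayer and Teichmann (2013).

\begin{thm}\label{thm:char}
Under each $\PP^x$ the process $X$ is a semimartingale with differential
characteristics $b(X_{t-})$, $a(X_{t-})$, $K(X_{t-},d\xi)$. The vector $b(x)$,
the positive semidefinite matrix $a(x)$ and the L\'evy measure $K(x,\cdot)$
depend affinely on $x\in D$.
\end{thm}

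\subsection{Real moments}

For $x\in D$ and $v\in\RR^d$ put
\begin{equation}\label{eq:R}
 \cR_x(v)=\tfrac12\ip v{a(x)v}+\ip{b(x)}v
 +\int\bigl(e^{\ip v\xi}-1-\ip v{h(\xi)}\bigr)K(x,d\xi)\in(-\infty,\infty].
\end{equation}
Since $\cR_x(v)\ge\ip{b(x)}v-K(x,\{|\xi|>1\})$, this function is bounded below
when $x$ and $v$ range over bounded sets. On the convex set
\[
 \cY=\{v\in\RR^d:\cR_x(v)<\infty\text{ for all }x\in D\}
\]
we define $F$ and $R$ by $\cR_x(v)=F(v)+\ip{R(v)}x$. Formula \eqref{eq:R}
extends them holomorphically to $S(\cY^\circ)=\cY^\circ+i\RR^d$.

\begin{defn}[Riccati system]\label{def:ric}
Let $T>0$ and $y\in\RR^d$. A \emph{solution up to $T$ starting at $y$} is a
continuous map $(p,q):[0,T]\to\RR\times\RR^d$ such that $q(s)\in\cY$ for almost
every $s$, the functions $F(q)$ and $R(q)$ are integrable, and
\begin{equation}\label{eq:ric}
 p(t)=\int_0^tF(q(s))\,ds,\qquad q(t)=y+\int_0^tR(q(s))\,ds,\qquad 0\le t\le T.
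\end{equation}
It is \emph{classical} if it is $C^1$ and, for every $t\in[0,T]$, we have
$q(t)\in\cY$, $p'(t)=F(q(t))$ and $q'(t)=R(q(t))$. It is \emph{minimal} if every
solution $(\tilde p,\tilde q)$ up to some $\tilde T\le T$ starting at $y$
satisfies
\[
 p(t)+\ip{q(t)}x\le\tilde p(t)+\ip{\tilde q(t)}x,\qquad t\le\tilde T,\ x\in D.
\]
\end{defn}

As $R$ is smooth on $\cY^\circ$, a solution with $q([0,T])\subset\cY^\circ$ is
classical and is the only solution with its starting point. We write
\[
 \cM_T=\bigl\{y\in\RR^d:\EE^x[e^{\ip y{X_T}}]<\infty\text{ for all }x\in D\bigr\}
\]
for the moment domain. It is convex by H\"older's inequality.

\begin{thm}[Real moments]\label{thm:real}
Let $T>0$ and $y\in\RR^d$.
\begin{enumerate}
\item[(a)] If $\EE^x[e^{\ip y{X_T}}]<\infty$ for some $x\in D^\circ$, then
\eqref{eq:ric} has a unique minimal solution $(p,q)$ up to $T$ starting at $y$,
and
\begin{equation}\label{eq:atf}
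 \EE^x\bigl[e^{\ip y{X_t}}\bigr]=e^{p(t)+\ip{q(t)}x},\qquad x\in D,\ t\in[0,T].
\end{equation}
\item[(b)] If \eqref{eq:ric} has any solution up to $T$ starting at $y$, then
$y\in\cM_T$ and the conclusions of \textup{(a)} hold.
\item[(c)] If some solution up to $T$ starting at $y$ is classical, then so is
the minimal solution.
\item[(d)] If $y\in\cM_T^\circ$, then the minimal solution satisfies
$q([0,T])\subset\cY^\circ$. In particular it is classical, and $y\in\cY$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:compare}
In [KM] the word ``solution'' means classical solution. Part (b) of their
Theorem~2.14 follows, exactly as printed, from (b) and (c) above. Part (a) of
their theorem is (a) above, together with the claim that $y\in\cY$ and that the
minimal solution is classical. By (d) this claim holds whenever $y$ is not a
boundary point of $\cM_T$. It also holds for all $y\in\cM_T$ if $\cY=\RR^d$, for
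instance for diffusions. At boundary points it is false in general, by
Section~\ref{sec:examples}. The proof in [KM] likewise arrives at the integral
equations \eqref{eq:ric}; its passage from these to $C^1$ solutions is the step
that can fail. We have excluded $T=0$, where every moment is finite whether or
not $y\in\cY$.
\end{rem}

\subsection{Complex moments}

\begin{thm}[Complex moments]\label{thm:complex}
Let $T>0$ and $u\in\CC^d$. Suppose that \eqref{eq:ric} has a solution up to $T$
starting at $\Re u$ with $q([0,T])\subset\cY^\circ$. Then there are $C^1$
functions $\phi:[0,T]\to\CC$ and $\psi:[0,T]\to S(\cY^\circ)$ with
\[
 \phi'=F(\psi),\quad\phi(0)=0,\qquad\psi'=R(\psi),\quad\psi(0)=u.
\]
For all $x\in D$ and $t\in[0,T]$ the variable $e^{\ip u{X_t}}$ is
$\PP^x$-integrable, with expectation $e^{\phi(t)+\ip{\psi(t)}x}$.
\end{thm}

This is Theorem~2.26 of [KM] without their Assumption~2.24 on the state space
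and the diffusion coefficient.

\section{Examples at the boundary of the moment domain}\label{sec:examples}

Let $L$ be the gamma subordinator, with L\'evy measure
$\xi^{-1}e^{-\xi}\,d\xi$ on $(0,\infty)$. For $\beta=\pm1$ consider the
Ornstein--Uhlenbeck type process
\[
 X_t=e^{\beta t}x+\int_0^te^{\beta(t-s)}\,dL_s
\]
on $D=[0,\infty)$. If $e^{\beta s}\Re u<1$ for all $s\in[0,t]$, then
\[
 \EE^x[e^{uX_t}]
 =\exp\Bigl(ue^{\beta t}x-\int_0^t\log(1-ue^{\beta s})\,ds\Bigr).
\]
Thus $X$ is affine, with $\cY=(-\infty,1)$, $F(v)=-\log(1-v)$ and
$R(v)=\beta v$. Let $y=\min(1,e^{-\beta T})$. Monotone convergence as
$u\uparrow y$ gives
\[
 \log\EE^x[e^{yX_T}]\le x-\int_0^\infty\log(1-e^{-s})\,ds=x+\frac{\pi^2}6,
\]
so $y\in\cM_T$.

\begin{example}
For $\beta=-1$ we have $y=1$. The moment is finite although $y\notin\cY$.
\end{example}

\begin{example}
For $\beta=1$ we have $y=e^{-T}\in\cY^\circ$. The only solution of
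\eqref{eq:ric} has $q(t)=e^{t-T}$. Hence $q(T)\notin\cY$, and $p'(t)\to\infty$
as $t\uparrow T$. So a classical solution up to $T$ need not exist even if we
assume $y\in\cY^\circ$.
\end{example}

\section{Proofs for real moments}\label{sec:real}

Throughout this section $g(t,x)=\EE^x[e^{\ip y{X_t}}]\in(0,\infty]$.

\subsection{The role of the starting point}

\begin{lem}\label{lem:affine}
If $g(T,x_0)<\infty$ for some $x_0\in D^\circ$, then \eqref{eq:atf} holds with
bounded Borel functions $p$ and $q$ on $[0,T]$.
\end{lem}

\begin{proof}
By \eqref{eq:conv} the Borel function $\ell_t=\log g(t,\cdot)$, with values in
$(-\infty,\infty]$, satisfies
\begin{equation}\label{eq:jensen}
 \ell_t(x)+\ell_t(x')=2\ell_t\bigl(\tfrac{x+x'}2\bigr),\qquad x,x'\in D.
\end{equation}
We claim that $\ell_t$ is either identically $+\infty$ on $D^\circ$, or finite
and affine on $D$. Suppose $\ell_t(x)<\infty$ with $x\in D^\circ$. Let $z\in D$
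and $z_k=x+2^{-k}(z-x)$. Iterating \eqref{eq:jensen} gives
\[
 \ell_t(z_k)=(1-2^{-k})\ell_t(x)+2^{-k}\ell_t(z).
\]
For large $k$, the point $x$ is the midpoint of $z_k$ and a point of $D$. Hence
$\ell_t(z_k)$ is finite, and so is $\ell_t(z)$. A finite measurable solution of
Jensen's equation \eqref{eq:jensen} on an open convex set is affine (Kuczma
2009, Sections~9.4 and~13.2). Since $z_1\in D^\circ$, the case $k=1$ carries the
affine formula from $D^\circ$ to $D$. This proves the claim.

Choose a cube $Q=x_0+[-2\delta,2\delta]^d\subset D^\circ$ and put
$Q'=x_0+[-\delta,\delta]^d$. At each vertex $z$ of $Q$ and for $t\le T$ we have
$g(t,z)\ge\EE^z[\inf_{s\le T}e^{\ip y{X_s}}]>0$. In both cases of the claim it
follows that $\ell_t\ge-c$ on $Q$, with $c$ independent of $t\le T$. Therefore
\[
 2\ell_t(z)=\ell_t(x_0)+\ell_t(2z-x_0)\ge\ell_t(x_0)-c,\qquad z\in Q'.
\]
Choose an integer $N$ such that $P_s(x_0,Q')\ge\frac12$ for $s\le T/N$. For such
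$s$,
\[
 g(t+s,x_0)=\EE^{x_0}[g(t,X_s)]\ge\tfrac12e^{(\ell_t(x_0)-c)/2}.
\]
With $C=c+\log4$ this reads $\ell_t(x_0)+C\le2(\ell_{t+s}(x_0)+C)$. After $N$
steps of length $(T-t)/N$ we obtain
\[
 \ell_t(x_0)+C\le2^N(\ell_T(x_0)+C)<\infty,\qquad t\le T.
\]
Thus $\ell_t(x)=p(t)+\ip{q(t)}x$ on $D$ for every $t\le T$. These affine
functions are uniformly bounded below on $Q$ and above at its center, so their
coefficients are bounded. The coefficients are Borel in $t$ because each
$g(\cdot,x)$ is, by Tonelli's theorem.
\end{proof}

\subsection{From finite moments to the Riccati system}

We need Dynkin's formula for exponentials, without any integrability
assumption. Time-dependent coefficients are included for use in
Section~\ref{sec:converse}.

\begin{lem}\label{lem:dynkin}
Let $x\in D$, $\rho,t>0$ and $\tau=t\wedge\inf\{r:|X_r-x|>\rho\}$. Let
$\alpha:[0,t]\to\RR$ and $v:[0,t]\to\RR^d$ be absolutely continuous, and put
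$Z_r=e^{\alpha(r)+\ip{v(r)}{X_r}}$. Then, with the value $+\infty$ allowed,
\[
 \EE^x[Z_\tau]=e^{\alpha(0)+\ip{v(0)}x}
 +\EE^x\int_0^\tau Z_r\bigl(\alpha'(r)+\ip{v'(r)}{X_r}+\cR_{X_r}(v(r))\bigr)\,dr.
\]
\end{lem}

\begin{proof}
Take $\chi_n\in C_c^\infty(\RR^d)$ with $0\le\chi_n\uparrow1$ and $\chi_n(z)=1$
for $|z-x|\le\rho+1$. For $z\in D$ with $|z-x|\le\rho$, define $\cR^n_z(v)$ like
$\cR_z(v)$, with $\chi_n(z+\xi)e^{\ip v\xi}$ in place of $e^{\ip v\xi}$. This
changes only the contribution of the jumps $|\xi|>1$. Each $\cR^n$ is bounded
for bounded $v$, and $\cR^n\uparrow\cR$. By Theorem~\ref{thm:char} and It\^o's
formula for the semimartingale $(\alpha,v,X)$ (Jacod and Shiryaev 2003,
Theorem~II.2.42), the process
\[
 \chi_n(X_{s\wedge\tau})Z_{s\wedge\tau}
 -\int_0^{s\wedge\tau}Z_r\bigl(\alpha'(r)+\ip{v'(r)}{X_r}+\cR^n_{X_r}(v(r))\bigr)\,dr
\]
is a local martingale. It is bounded, hence a martingale. Equate its
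expectations at $s=0$ and $s=t$, and let $n\to\infty$ by monotone convergence.
\end{proof}

\begin{prop}\label{prop:ric}
If \eqref{eq:atf} holds with bounded Borel functions $p$ and $q$, then $(p,q)$
is a solution of \eqref{eq:ric}.
\end{prop}

\begin{proof}
Fix $t\le T$ and a closed ball in $D^\circ$ with center $x$ and radius
$\rho>0$. Let $\tau=1\wedge\inf\{r:|X_r-x|>\rho\}$. By right-continuity,
$\tau>0$ holds $\PP^x$-almost surely.

Cut the integral $\int_0^{\tau+t}e^{\ip y{X_s}}\,ds$ once at $\tau$ and once at
$t$, and take expectations. For the first cut use \eqref{eq:strong}. For the
second use the Markov property at time $r$ and $\{r<\tau\}\in\mathcal F_r$. We
get
\begin{equation}\label{eq:twoways}
 \EE^x\int_0^\tau g(0,X_r)\,dr+\int_0^t\EE^x[g(s,X_\tau)]\,ds
 =\int_0^tg(s,x)\,ds+\EE^x\int_0^\tau g(t,X_r)\,dr.
\end{equation}
The right side is finite, because $p$ and $q$ are bounded and $X$ stays in the
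ball before $\tau$. For fixed $s$, Lemma~\ref{lem:dynkin} with the constants
$\alpha=p(s)$ and $v=q(s)$ gives
\[
 \EE^x[g(s,X_\tau)]=g(s,x)+\EE^x\int_0^\tau g(s,X_r)\cR_{X_r}(q(s))\,dr.
\]
Insert this into \eqref{eq:twoways}. The last integrand is bounded below, so
Tonelli's theorem yields
\begin{equation}\label{eq:delta}
 \EE^x\int_0^\tau\Delta_t(X_r)\,dr=0,\qquad
 \Delta_t(z):=g(0,z)-g(t,z)+\int_0^tg(s,z)\cR_z(q(s))\,ds.
\end{equation}

We use \eqref{eq:delta} twice. First, it shows that $\Delta_T(z)<\infty$ for
some $z\in D^\circ$. Since $g(\cdot,z)$ is bounded away from $0$ and $\infty$,
the function $\cR_z(q(\cdot))$ is integrable on $[0,T]$. Given $z'\in D$, write
$z=\lambda z'+(1-\lambda)z''$ with $z''\in D$ and $0<\lambda<1$. Then
$\cR_z(q)=\lambda\cR_{z'}(q)+(1-\lambda)\cR_{z''}(q)$, and both terms are
bounded below. So $\cR_{z'}(q)$ is integrable, and is finite wherever
$\cR_z(q)$ is. Hence $q(s)\in\cY$ for almost every $s$. Taking $d+1$ affinely
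independent points $z'$ shows that $F(q)$ and $R(q)$ are integrable.

By dominated convergence $\Delta_t$ is now finite and continuous on $D$. If
$\Delta_t(x)\ne0$, then $\Delta_t$ has constant sign on a small ball around $x$,
which contradicts \eqref{eq:delta}. Thus
\[
 g(t,x)=e^{\ip yx}+\int_0^tg(s,x)\bigl(F(q(s))+\ip{R(q(s))}x\bigr)\,ds,
 \qquad t\le T,\ x\in D^\circ.
\]
In particular $g(\cdot,x)$ is absolutely continuous. So is its logarithm
$p+\ip qx$, which starts at $\ip yx$ and has derivative $F(q)+\ip{R(q)}x$ almost
everywhere. Integrating and comparing coefficients in $x$ gives
\eqref{eq:ric}.
\end{proof}

\subsection{From the Riccati system to finite moments}\label{sec:converse}

\begin{prop}\label{prop:super}
Every solution $(\tilde p,\tilde q)$ up to $\tilde T$ starting at $y$ satisfies
\[
 g(t,x)\le e^{\tilde p(t)+\ip{\tilde q(t)}x},\qquad t\le\tilde T,\ x\in D.
\]
\end{prop}

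\begin{proof}
For $t>0$ apply Lemma~\ref{lem:dynkin} with $\alpha(r)=\tilde p(t-r)$ and
$v(r)=\tilde q(t-r)$. The integrand vanishes for almost every $r$, so
$\EE^x[Z_\tau]=e^{\tilde p(t)+\ip{\tilde q(t)}x}$. Paths are bounded on $[0,t]$,
hence $Z_\tau\to e^{\ip y{X_t}}$ as $\rho\to\infty$. Fatou's lemma gives the
assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:real}(a) and (b)}

Under the hypothesis of (a), Lemma~\ref{lem:affine} and
Proposition~\ref{prop:ric} provide a solution that satisfies \eqref{eq:atf}. It
is minimal by Proposition~\ref{prop:super}. Two minimal solutions define the
same affine functions on $D$, so they coincide. Under the hypothesis of (b),
Proposition~\ref{prop:super} gives $y\in\cM_T$, and (a) applies. \qed

\subsection{Proof of Theorem \ref{thm:real}(c) and (d)}

The characterization of finite moments is now proved, and it remains to relate
it to classical solutions. Let $\cB$ be the cone of all $v\in\RR^d$ such that
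$\ip v\cdot$ is bounded above on $D$.

\begin{lem}\label{lem:jumps}
There is $z\in D^\circ$ such that all the measures $K(x,\cdot)$, $x\in D$, are
concentrated on $\overline D-z$. Consequently $\cY+\cB\subset\cY$ and
$\cY^\circ+\cB\subset\cY^\circ$.
\end{lem}

\begin{proof}
The process never jumps out of $\overline D$. So the compensator
$\int_0^\infty K(X_r,\RR^d\setminus(\overline D-X_r))\,dr$ of the number of such
jumps vanishes almost surely. When started in $D^\circ$, the process spends
positive time there. Hence $K(z,\cdot)$ is concentrated on $\overline D-z$ for
some $z\in D^\circ$. For $x\in D$ write $z=\lambda x+(1-\lambda)x'$ with
$x'\in D$ and $0<\lambda<1$. Then $K(x,\cdot)\le\lambda^{-1}K(z,\cdot)$. The
inclusions follow because $e^{\ip v\cdot}$ is bounded on $\overline D-z$ for
$v\in\cB$.
\end{proof}

\begin{proof}[Proof of \textup{(c)}]
Let $(\tilde p,\tilde q)$ be classical, let $(p,q)$ be minimal, and fix
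$x\in D$. With $z$ from Lemma~\ref{lem:jumps}, minimality gives
\[
 \ip{q(t)-\tilde q(t)}\xi\le\tilde p(t)-p(t)-\ip{q(t)-\tilde q(t)}z\le C,
 \qquad\xi\in\overline D-z,\ t\le T,
\]
for a constant $C$. Thus $e^{\ip{q(t)}\xi}\le e^Ce^{\ip{\tilde q(t)}\xi}$ on
$\overline D-z$, and $q(t)\in\cY$ for all $t$. The function
$J(v)=\int_{|\xi|>1}e^{\ip v\xi}K(x,d\xi)$ differs from $\cR_x(v)$ by a finite
continuous function on $\RR^d$. Since
$\cR_x(\tilde q)=\tilde p'+\ip{\tilde q'}x$ is continuous, so is $J(\tilde q)$.
By Fatou's lemma both $J(q)$ and $e^CJ(\tilde q)-J(q)$ are lower
semicontinuous, so $J(q)$ is continuous. As $x$ was arbitrary, the integrands in
\eqref{eq:ric} are continuous, and $(p,q)$ is classical.
\end{proof}

\begin{proof}[Proof of \textup{(d)}]
Write $p(t,y),q(t,y)$ for the minimal solution starting at $y\in\cM_T$. By
continuity in $t$ we have $q(t,y)\in\overline{\cY}$ for all $t\le T$. Taking
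$t=0$ and using convexity of $\cY$ gives $\cM_T^\circ\subset\cY^\circ$.

Let $y_0\in\cM_T^\circ$, and suppose that $q(\cdot,y_0)$ first leaves
$\cY^\circ$ at a time $\sigma\in(0,T]$. Choose $n\ne0$ such that
\[
 \ip vn\le c:=\ip{q(\sigma,y_0)}n\qquad\text{for all }v\in\overline{\cY}.
\]
Since $0\in\cY$, the cone $\cB$ lies in $\cY$, and so $\ip vn\le0$ on $\cB$. Fix
$x\in D^\circ$. The set $\overline D$ is an intersection of half-spaces with
outer normals in $\cB$, hence $x+\lambda n\in D^\circ$ for all $\lambda\ge0$.
The function
\[
 y\mapsto\ip{q(\sigma,y)}n
 =\lim_{\lambda\to\infty}\lambda^{-1}\log\EE^{x+\lambda n}\bigl[e^{\ip y{X_\sigma}}\bigr]
\]
is therefore convex on $\cM_T$. It attains its maximum $c$ at the interior point
$y_0$, so it is constant.

Let $0<s<\sigma$. Near $y_0$ the map $y\mapsto v=q(\sigma-s,y)$ is the flow of
$R$ inside $\cY^\circ$, so its image contains an open set. The Markov property
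gives $\EE^{x'}[e^{\ip y{X_\sigma}}]=e^{p(\sigma-s,y)}\EE^{x'}[e^{\ip v{X_s}}]$
for all $x'\in D$. Taking $x'=x+n$ and $x'=x$, we find
\[
 \EE^{x+n}\bigl[e^{\ip v{X_s}}\bigr]=e^c\,\EE^x\bigl[e^{\ip v{X_s}}\bigr]<\infty
\]
for all $v$ in an open set. By uniqueness of Laplace transforms,
$P_s(x+n,\cdot)=e^cP_s(x,\cdot)$. Letting $s\downarrow0$ gives $n=0$, a
contradiction.
\end{proof}

\section{Proofs for complex moments}\label{sec:complex}

We construct $\psi$ from quotients of moment generating functions. The Riccati
equations then pass from real to complex arguments by the identity theorem.

\subsection{Cancellation of zeros}

Assume the hypothesis of Theorem~\ref{thm:complex} and write $u=y+i\theta$. By
continuous dependence on initial values in $\cY^\circ$, there is
$\varepsilon>0$ such that for $w\in I=(-\varepsilon,\varepsilon)$ the solution
$(p,q)(t,y+w\theta)$ exists up to $T$, has $q\in\cY^\circ$, and is continuous in
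$(t,w)$. It is the only solution with its starting point, so it satisfies
\eqref{eq:atf} by Theorem~\ref{thm:real}(b). Hence
\[
 G_x(t,w)=\EE^x\bigl[e^{\ip{y+w\theta}{X_t}}\bigr],\qquad
 x\in D,\ t\in[0,T],\ w\in\Sigma:=I+i\RR,
\]
converges absolutely, is holomorphic in $w$, and is positive for $w\in I$.

It is also jointly continuous in $(t,w)$. Indeed, if $(t_k,w_k)\to(t,w)$, the
random variables under the expectation converge in law. Their absolute means
$G_x(t_k,\Re w_k)$ converge to $G_x(t,\Re w)$ by \eqref{eq:atf}, and this
implies uniform integrability.

\begin{lem}\label{lem:psi}
Fix $x_0\in D^\circ$. There is a continuous map
$\psi:[0,T]\times\Sigma\to S(\cY^\circ)$, holomorphic in $w$, such that
$\psi(t,w)=q(t,y+w\theta)$ for $w\in I$ and
\begin{equation}\label{eq:quot}
 G_x(t,w)=G_{x_0}(t,w)\,e^{\ip{\psi(t,w)}{x-x_0}},\qquad x\in D.
\end{equation}
\end{lem}

\begin{proof}
Fix $(t,w)$ and let $\nu(x)\in\{0,1,2,\dots\}$ be the order of vanishing of
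$G_x(t,\cdot)$ at $w$. By \eqref{eq:conv} we have $G_xG_{x'}=G_{(x+x')/2}^2$, so
$\nu$ satisfies Jensen's equation. Therefore
\[
 2^{-k}\bigl(\nu(x)-\nu(x_0)\bigr)=\nu\bigl(x_0+2^{-k}(x-x_0)\bigr)-\nu(x_0)
\]
is an integer for every $k$, which forces $\nu(x)=\nu(x_0)$. Thus, for each $t$,
the quotient $G_x/G_{x_0}$ extends to a holomorphic function on $\Sigma$ without
zeros.

The extension is jointly continuous. To see this at $(t,w)$, take a small circle
around $w$ on which $G_{x_0}(t,\cdot)$ has no zero. For times near $t$ the
quotient is jointly continuous on the circle, and hence inside it by Cauchy's
formula.

Choose $\eta>0$ with $x_0+\eta e_j\in D$ for the unit vectors $e_1,\dots,e_d$.
On the convex set $[0,T]\times\Sigma$, let $\eta\psi_j$ be the continuous
logarithm of $G_{x_0+\eta e_j}/G_{x_0}$ that is real on $[0,T]\times I$. Then
$\psi$ is holomorphic in $w$. For $w\in I$, formula \eqref{eq:atf} gives both
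$\psi(t,w)=q(t,y+w\theta)$ and \eqref{eq:quot}. The identity theorem extends
\eqref{eq:quot} to $\Sigma$.

It remains to show $\Re\psi(t,w)\in\cY^\circ$. If $G_{x_0}(t,w)\ne0$, then
\eqref{eq:quot} and $|G_x(t,w)|\le G_x(t,\Re w)$ give
\[
 \ip{\Re\psi(t,w)-\psi(t,\Re w)}{x-x_0}
 \le\log\frac{G_{x_0}(t,\Re w)}{|G_{x_0}(t,w)|},\qquad x\in D.
\]
Hence $\Re\psi(t,w)\in\psi(t,\Re w)+\cB\subset\cY^\circ$ by
Lemma~\ref{lem:jumps}. If $G_{x_0}(t,w)=0$, then $\Re\psi(t,w)$ is the mean of
$\Re\psi(t,\cdot)$ over a small circle free of zeros. It lies in $\cY^\circ$
because this set is convex.
\end{proof}

\subsection{Proof of Theorem \ref{thm:complex}}

By Lemma~\ref{lem:psi} we may define $\phi(t,w)=\int_0^tF(\psi(s,w))\,ds$.
Consider the identities
\[
 \psi(t,w)=y+w\theta+\int_0^tR(\psi(s,w))\,ds,\qquad
 G_x(t,w)=e^{\phi(t,w)+\ip{\psi(t,w)}x}.
\]
They hold for $w\in I$ by \eqref{eq:ric} and \eqref{eq:atf}. The integrands
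$F(\psi)$ and $R(\psi)$ are jointly continuous and holomorphic in $w$, so all
terms are holomorphic in $w$. Thus both identities hold on $\Sigma$, and $\phi$
and $\psi$ are $C^1$ in $t$. Setting $w=i$ proves the theorem. \qed

\end{document}
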